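\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3.2cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\un}{\mathrm{un}}

\title{A uniformisation theorem for complex nilmanifolds}
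\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact complex manifold of dimension $n$ with torsion canonical bundle is finitely covered by a complex nilmanifold if and only if its universal cover carries $n$ independent holomorphic functions of polynomial growth. Nothing is assumed about its fundamental group or its symmetries. Subexponential growth already forces the universal cover to be $\C^n$. We also show that a complex structure with trivial canonical bundle on a real torus is standard as soon as its universal cover is Stein with exponential bounds, and prove the analogue for nilmanifolds with polynomial bounds.
\end{abstract}

\maketitle

\section{Introduction}

A uniformisation theorem recognises a class of compact complex manifolds from the function theory of the universal cover. For tori, K\"ahler geometry provides such a statement. By the Beauville--Bogomolov decomposition \cite{Bea83}, a compact K\"ahler $n$-fold with trivial canonical bundle is finitely covered by a torus exactly when its universal cover has $n$ independent holomorphic functions.

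The non-K\"ahler counterparts of tori are the complex nilmanifolds $\Gamma\backslash(G,J)$, where $G$ is a simply connected nilpotent Lie group, $J$ is a left-invariant complex structure and $\Gamma$ is a lattice. Confirming a conjecture from \cite{Has10}, Hasegawa, Rollenske, Sillari, Tomassini and Wehler \cite{HRSTW26} recently constructed a biholomorphism $(G,J)\to\C^n$ which is polynomial in exponential coordinates. This is one half of a uniformisation theorem, and it leads to the other half.

\begin{question}
Which property of the universal cover singles out the complex nilmanifolds among compact complex manifolds?
\end{question}

Being covered by $\C^n$ is not enough, even when the canonical bundle is trivial. We show that the missing condition is the growth of the coordinates.

Let $X$ be a compact connected complex manifold of dimension $n$. Lift a Hermitian metric to the universal cover $\tX$ and write $|x|$ for the distance from $x$ to a base point. A function $f$ on $\tX$ has \emph{polynomial growth} if $f(x)=O((1+|x|)^k)$ for some $k$, and \emph{subexponential growth} if $f(x)=O(e^{\varepsilon|x|})$ for every $\varepsilon>0$. Neither notion depends on the metric. Holomorphic functions $f_1,\dots,f_m$ are \emph{independent} if $df_1\wedge\dots\wedge df_m$ is non-zero at some point. We say that $X$ has \emph{non-positive canonical degree} if $\deg K_X\le 0$ for some Gauduchon metric. This holds, for instance, if $K_X$ is torsion.

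A \emph{complex infra-nilmanifold} is the quotient of $(G,J)$ by a freely acting group $\Gamma\subset G\rtimes\operatorname{Aut}(G,J)$ such that $\Gamma\cap G$ is a lattice in $G$ and has finite index in $\Gamma$. Its canonical bundle is torsion.

\begin{mainthm}\label{thm:A}
Let $X$ be a compact connected complex manifold of dimension $n$ with non-positive canonical degree. The following are equivalent.
\begin{enumerate}
\item $X$ is a complex infra-nilmanifold.
\item There is a biholomorphism $\tX\to\C^n$ of polynomial growth.
\item $\tX$ carries $n$ independent holomorphic functions of polynomial growth.
\end{enumerate}
\end{mainthm}

The implication $(1)\Rightarrow(2)$ is the theorem of \cite{HRSTW26}, and $(3)\Rightarrow(1)$ is new. Asphericity of $X$, virtual nilpotency of its fundamental group and homogeneity of $\tX$ are all conclusions. Uniformisation by $\C^n$ holds under a much weaker growth condition.

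\begin{mainthm}\label{thm:B}
Let $X$ be as in Theorem~\ref{thm:A}. If $\tX$ carries $n$ independent holomorphic functions of subexponential growth, then $\tX$ is biholomorphic to $\C^n$, the bundle $K_X$ is unitary flat, and $\pi_1(X)$ is virtually polycyclic.
\end{mainthm}

The growth condition cannot be relaxed to exponential growth, as the compact quotients of $\mathrm{SL}_2(\C)$ show.

If the topology of $X$ is prescribed, the existence of holomorphic functions can be replaced by a convexity condition. Catanese, Oguiso and Peternell \cite{COP10} asked whether a compact complex manifold with trivial canonical bundle which is homotopy equivalent to a torus is a complex torus. They proved this for threefolds under additional hypotheses, such as the existence of a non-constant meromorphic function. Suppose that there are a smooth function $\varphi$ on $\tX$ and constants $C,k\ge1$ with
\begin{equation}\label{eq:stein}
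C^{-1}r^{1/k}\le\varphi\le Cr^k,\qquad C^{-1}r^{-k}\beta\le i\partial\db\varphi\le Cr^k\beta,
\end{equation}
where $\beta$ is the lifted metric. We call $\tX$ \emph{polynomially Stein} if this holds for $r(x)=1+|x|$, and \emph{exponentially Stein} if it holds for $r(x)=e^{|x|}$.

\begin{mainthm}\label{thm:C}
Let $X$ be a compact complex manifold with trivial canonical bundle.
\begin{enumerate}
\item If $X$ is homotopy equivalent to a nilmanifold, then $X$ is a complex nilmanifold if and only if $\tX$ is polynomially Stein.
\item If $X$ is homotopy equivalent to a torus, then $X$ is a complex torus if and only if $\tX$ is exponentially Stein.
\end{enumerate}
\end{mainthm}

Earlier results in this direction start from a given group. Holomorphic functions of polynomial growth on abelian covers were studied by Brudnyi \cite{Bru98} and by Kuchment--Pinchover \cite{KP07}. Miao, Wu and Yang \cite{MWY26} describe such functions on a simply connected complex Lie group through a nilpotent quotient, which is the setting of Theorem~\ref{thm:A} for parallelisable $X$. Kanda \cite{Kan26}, building on \cite{BD02}, showed that a nilpotent group acting crystallographically on $\C^n$ by polynomial maps of bounded degree is a lattice in a group with a left-invariant complex structure.

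The main step towards Theorems~\ref{thm:A} and~\ref{thm:B} is to translate a differential $df$ to infinity and rescale it, in the manner of Brody's lemma \cite{Bro78}. The limit is a bounded closed holomorphic $1$-form, and the degree condition prevents such forms from vanishing. Iterating along the resulting foliations gives a coframe similar to the one found by Salamon on nilpotent Lie algebras \cite{Sal01}. The slice argument from the theory of locally nilpotent derivations then produces coordinates of polynomial growth.

Theorem~\ref{thm:C} rests on a vanishing theorem for forms with polynomial coefficients, which for tori is a non-K\"ahler relative of generic vanishing \cite{GL87}. For left-invariant $J$, polynomial forms are also used in the computation of Dolbeault cohomology in \cite{HST26}.

We do not settle the question of \cite{COP10} without a hypothesis on $\tX$. We also do not know whether the manifolds in Theorem~\ref{thm:B} are always infra-nilmanifolds.

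\section{Preliminaries and notation}

Throughout, $\Gamma$ is the deck group of $\tX\to X$. Bundles and metrics on $X$ are pulled back to $\tX$ without change of notation, and the growth of a section is the growth of its norm. Since $X$ is compact, Cauchy's inequality bounds $|df(x)|$ by a fixed multiple of the supremum of $|f|$ on the unit ball around $x$, for $f$ holomorphic. Hence $df$ inherits the growth bounds of $f$.

Let $\beta$ be a Gauduchon metric, so that $\partial\db\beta^{n-1}=0$, and put $\deg E=\int_X c_1(\det E,h)\wedge\beta^{n-1}$. The operator $\Delta u=(i\partial\db u\wedge\beta^{n-1})/\beta^n$ is elliptic and kills constants. Every holomorphic line bundle $L$ has a Hermite--Einstein metric \cite[Chapter~2]{LT95}. This means that its local non-vanishing holomorphic sections satisfy
\begin{equation}\label{eq:HE}
\Delta\log|s|^2=-c,
\end{equation}
where $c$ is a constant with the same sign as $\deg L$. In this section line bundles always carry such a metric.

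\begin{lem}\label{lem:limit}
Let $E$ be a Hermitian holomorphic vector bundle on $X$, and let $s\ne0$ be a holomorphic section of $E$ over $\tX$ of subexponential growth. There are $\gamma_i\in\Gamma$ and $c_i>0$ such that $c_i\gamma_i^*s$ converges locally uniformly to a section $s_\infty$ with $|s_\infty|\le1$ everywhere and $|s_\infty|=1$ at some point. If $s$ is bounded, one can take $c_i=1/\sup|s|$.
\end{lem}

\begin{proof}
For $\varepsilon>0$ the function $|s(x)|e^{-\varepsilon|x|}$ attains its maximum at a point $x_\varepsilon$. Write $x_\varepsilon=\gamma_\varepsilon y_\varepsilon$ with $y_\varepsilon$ in a fixed compact set, and put $s_\varepsilon=\gamma_\varepsilon^*s/|s(x_\varepsilon)|$. By the triangle inequality,
\[
|s_\varepsilon(y)|\le e^{\varepsilon d(y_\varepsilon,y)},\qquad |s_\varepsilon(y_\varepsilon)|=1 .
\]
Now let $\varepsilon\to0$ and apply Montel's theorem. If $s$ is bounded, use instead a sequence of points at which $|s|$ tends to its supremum.
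\end{proof}

\begin{lem}\label{lem:degree}
If a line bundle $L$ has a non-zero holomorphic section of subexponential growth over $\tX$, then $\deg L\ge0$. If $\deg L=0$, then a holomorphic section over $\tX$ whose norm attains its supremum has constant norm.
\end{lem}

\begin{proof}
For the first claim, evaluate \eqref{eq:HE} at a maximum of $|s_\infty|$. If $c=0$, the strong maximum principle shows that the set where the norm attains a positive maximum is open. It is also closed.
\end{proof}

The next proposition is where the degree condition enters.

\begin{prop}\label{prop:frame}
Let $E$ be a Hermitian holomorphic vector bundle of rank $m$ on $X$ with $\deg E\le0$. Assume that $m$ holomorphic sections of subexponential growth are linearly independent at some point of $\tX$. Let $\cK$ be a uniformly bounded, $\Gamma$-invariant set of holomorphic sections of $E$ over $\tX$, which is closed under locally uniform limits and contains a non-zero section. Then there are $\theta_1,\dots,\theta_p\in\cK$, with $p\ge1$, such that
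\[
\inf_{\tX}|\theta_1\wedge\dots\wedge\theta_p|>0
\]
and every element of $\cK$ lies pointwise in the span of $\theta_1,\dots,\theta_p$.
\end{prop}

\begin{proof}
Let $p$ be maximal such that some wedge product $w$ of $p$ elements of $\cK$ is not identically zero. Every other such product is proportional to $w$ where $w\ne0$. The local sections of $\Lambda^pE$ with this property form the kernel of the map $\Lambda^pE\to\Lambda^2(\Lambda^pE)$ given by multiplication with $w$. This kernel is reflexive of rank one, hence invertible, and it is $\Gamma$-invariant. It therefore defines a line bundle $L$ on $X$ with a non-zero sheaf map $\iota\colon L\to\Lambda^pE$. Each product of $p$ elements of $\cK$ equals $\iota(\sigma)$ for a holomorphic section $\sigma$ of $L$ over $\tX$. Let $\Sigma$ be the set of these $\sigma$.

The set $\Sigma$ is uniformly bounded. Indeed, the sub-mean value inequality on coordinate balls $B$ of a fixed size centred at $x$ gives
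\[
\log|\sigma(x)|\le C+\frac1{\operatorname{vol}B}\int_B\bigl(\log|\iota(\sigma)|-\log|\iota|\bigr),
\]
and $\log|\iota|$ is integrable on $X$. Since $\cK$ is compact for locally uniform convergence, so is $\Sigma$. Lemma~\ref{lem:degree} gives $\deg L\ge0$.

Choose sections $s_1,\dots,s_{m-p}$ of subexponential growth such that
\[
\tau=\iota\wedge s_1\wedge\dots\wedge s_{m-p}\not\equiv0 .
\]
This is a section of $\det E\otimes L^{-1}$ of subexponential growth. Hence $0\le\deg L\le\deg E\le0$, and both $L$ and $\det E\otimes L^{-1}$ have degree zero. By Lemma~\ref{lem:degree} the limit $\tau_\infty$ has no zeros. But every translate of $\tau$ vanishes wherever $\iota$ does. So $\iota$ has no zeros, and $|\iota|$ is bounded below on $X$.

Finally, $\Sigma$ is compact and $\Gamma$-invariant, so the function $|\sigma(x)|$ attains its maximum on $\Sigma\times\tX$. A maximising $\sigma$ has constant norm by Lemma~\ref{lem:degree}. Writing $\iota(\sigma)=\theta_1\wedge\dots\wedge\theta_p$ gives the lower bound. The last assertion follows from the maximality of $p$.
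\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

In this section $\deg K_X\le0$, and $f_1,\dots,f_n$ are independent holomorphic functions of subexponential growth on $\tX$.

\begin{lem}\label{lem:liouville}
Bounded holomorphic functions on $\tX$ are constant.
\end{lem}

\begin{proof}
Otherwise Proposition~\ref{prop:frame} applies to $E=\Omega^1_X$ and $\cK=\{dg: |g|\le1\}$. It yields a bounded holomorphic function $g$ with $\inf|dg|>0$. By Lemma~\ref{lem:limit}, a sequence of translates of $g$ converges to a function whose modulus attains its maximum. This limit is constant, which contradicts the lower bound on $|dg|$.
\end{proof}

\begin{lem}\label{lem:flag}
There are involutive holomorphic subbundles
\[
TX=\cF_0\supsetneq\cF_1\supsetneq\dots\supsetneq\cF_s=0,
\]
finite-dimensional unitary representations $\rho_j\colon\Gamma\to U(V_j)$, and surjective equivariant holomorphic bundle maps $\vartheta_j\colon\cF_{j-1}\to V_j$ over $\tX$, such that $\ker\vartheta_j=\cF_j$ and $\vartheta_j$ is closed on each leaf of $\cF_{j-1}$.
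\end{lem}

\begin{proof}
Suppose that $\cF=\cF_{j-1}\ne0$ has been constructed and that $\deg\cF=\deg TX\ge0$. Let $W$ be the space of bounded holomorphic sections of $\cF^*$ over $\tX$ which are closed along the leaves. The forms $df_i|_{\cF}$ span $\cF^*$ at a general point. Lemma~\ref{lem:limit}, applied to a non-zero one, shows that $W\ne0$.

Apply Proposition~\ref{prop:frame} to $E=\cF^*$ and the unit ball of $W$. We obtain pointwise independent $\theta_1,\dots,\theta_p\in W$ such that every $\theta\in W$ equals $\sum g_i\theta_i$ with $g_i$ holomorphic. The lower bound on $|\theta_1\wedge\dots\wedge\theta_p|$ makes the $g_i$ bounded, so they are constant by Lemma~\ref{lem:liouville}. Thus the $\theta_i$ form a basis of $W$.

Since $\Gamma$ preserves the supremum norm on $W$, it preserves a Hermitian inner product. Let $V_j=W^*$ and let $\vartheta_j$ be the evaluation map. Its kernel $\cF_j$ descends to $X$, and it is involutive because $\vartheta_j$ is closed along the leaves. The quotient $\cF/\cF_j$ is unitary flat, so $\deg\cF_j=\deg\cF$ and the induction continues.
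\end{proof}

For $v\in V_j$ let $\hat v$ be the smooth section of $\cF_{j-1}$ over $\tX$ which is orthogonal to $\cF_j$ and satisfies $\vartheta_j(\hat v)=v$. We regard it as a real vector field. By equivariance and compactness $|\hat v|\le C|v|$, so $\hat v$ is complete. Its time-one map $T_v$ preserves each leaf of $\cF_{j-1}$ and satisfies
\begin{equation}\label{eq:move}
d(x,T_vx)\le C|v| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $Y_j=V_1\times\dots\times V_j$. We construct holomorphic maps $z_j\colon\tX\to V_j$ with $dz_j|_{\cF_{j-1}}=\vartheta_j$, such that $\pi_j=(z_1,\dots,z_j)\colon\tX\to Y_j$ is a surjective submersion whose fibres are simply connected and are the leaves of $\cF_j$. For $j=0$ there is nothing to do.

Assume that $\pi_{j-1}$ is given. Over an open set $U\subset Y_{j-1}$ on which it has a holomorphic section, define $z_U(x)$ as the integral of $\vartheta_j$ along a path in the fibre from the section to $x$. This is well defined because the fibres are connected and simply connected. Covering the path by finitely many product charts shows that $z_U$ is holomorphic. The differences $z_U-z_{U'}$ descend to $Y_{j-1}$, and $H^1(Y_{j-1},\cO)=0$. So the $z_U$ can be corrected to a global map $z_j$.

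We have $z_j\circ T_v=z_j+v$. Therefore $z_j$ maps each leaf $\ell$ of $\cF_{j-1}$ onto $V_j$, and for each $a\in V_j$ the map
\[
V_j\times\bigl(\ell\cap z_j^{-1}(a)\bigr)\to\ell,\qquad (v,x)\mapsto T_vx,
\]
is a diffeomorphism. The fibres of $\pi_j$ are thus connected and simply connected, which completes the induction. Since $\cF_s=0$, the map $\pi_s\colon\tX\to Y_s\cong\C^n$ is a biholomorphism.

By the equivariance of $\vartheta_j$, deck transformations have the triangular form
\begin{equation}\label{eq:triangular}
z_j\circ\gamma=\rho_j(\gamma)z_j+c_{j,\gamma}(z_1,\dots,z_{j-1})
\end{equation}
with $c_{j,\gamma}$ entire. Their Jacobians are constants of modulus one. Hence $K_X$ is unitary flat and $\Gamma$ preserves Lebesgue measure.

Fix finitely many generators of $\Gamma$ and $\varepsilon>0$. Choosing $R_1,\dots,R_s$ successively large, we can arrange by \eqref{eq:triangular} that each generator maps $B=\prod\{|z_j|\le R_j\}$ into $(1+\varepsilon)B$. The normalised indicator functions of these sets are almost invariant vectors in $L^2(\C^n)$, which is a multiple of the regular representation. So $\Gamma$ is amenable. By the Tits alternative \cite{Tit72}, its image under $(\rho_1,\dots,\rho_s)$ is virtually solvable. The kernel is solvable by \eqref{eq:triangular}. Thus $\Gamma$ is virtually solvable. Since $X$ is aspherical and solvable Poincar\'e duality groups are polycyclic \cite{Bie72}, the group $\Gamma$ is virtually polycyclic.
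\end{proof}

The coordinates just constructed come with no growth estimate. Each $z_j$ may still be changed by adding a holomorphic function of $z_1,\dots,z_{j-1}$, and we now use this freedom.

Let $\cP$ be the algebra of holomorphic functions of polynomial growth on $\tX$, and let $\cP_k$ consist of those which are $O((1+|x|)^k)$. Write $\cP^j$ and $\cP^j_k$ for the subspaces of functions that factor through $Y_j$. All these spaces are $\Gamma$-invariant.

\begin{lem}\label{lem:finite}
The partial derivatives $\partial_v$, $v\in V_j$, preserve $\cP_k^j$. Every $f\in\cP^j_k$ is a polynomial of degree at most $k$ in $z_j$. The spaces $\cP_k$ are finite-dimensional.
\end{lem}

\begin{proof}
The first claim follows from $\partial_vf=df(\hat v)$ and Cauchy's inequality. The point $T_vx$ has the same coordinates $z_1,\dots,z_{j-1}$ as $x$, while $z_j$ is shifted by $v$. So \eqref{eq:move} gives
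\[
|f(z_1,\dots,z_{j-1},z_j+v)|\le C(1+|x|+|v|)^k ,
\]
and the second claim follows from Liouville's theorem. Now filter $\cP_k^j$ by the degree in $z_j$. The coefficients of top degree are constant multiples of partial derivatives of $f$, so they lie in $\cP^{j-1}_k$. Hence
\[
\dim\cP_k^j\le(k+1)^{\dim V_j}\dim\cP_k^{j-1},
\]
and $\cP^0_k=\C$.
\end{proof}

\begin{lem}\label{lem:slice}
Assume that $\cP^j$ contains $\dim Y_j$ independent functions. Then $z_j$ can be chosen of polynomial growth, and for this choice $\cP^j=\cP^{j-1}[z_j]$. In particular, $\cP^{j-1}$ contains $\dim Y_{j-1}$ independent functions.
\end{lem}

\begin{proof}
Let $m=\dim V_j$, let $K$ be the fraction field of $\cP^{j-1}$, and let $B=K\cdot\cP^j$. The elements of $K\otimes V_j$ act on $B$ as commuting derivations which lower the degree in $z_j$, and their common kernel is $K$. Let $B_1\subset B$ be the subspace of elements of degree at most one. Choose $t_1,\dots,t_p\in B_1$ giving a basis of $B_1/K$. Their gradients are linearly independent over $K$, so there is a basis $D_1,\dots,D_m$ of $K\otimes V_j$ with $D_it_l=\delta_{il}$.

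We claim that $B=K[t_1,\dots,t_p]$. Let $f\in B$. By induction on the degree, $D_if\in K[t]$ for all $i$. The form $\sum_{i\le p}(D_if)\,dt_i$ is closed, so there is $g\in K[t]$ with $D_ig=D_if$ for $i\le p$. For $i>p$ the derivation $D_i$ kills $K[t]$. Hence $D_lD_if=D_iD_lf=0$ for all $l$, that is, $D_if\in K$. It follows that $f-g\in B_1\subset K[t]$, which proves the claim.

If $p<m$, then $D_m$ is a non-zero meromorphic vector field on $Y_j$ which kills $\cP^j$. This contradicts the hypothesis, so $p=m$. Clearing denominators, we see that the vector space
\[
\mathfrak a=\bigl\{a\in\cP^{j-1}:\ a\,\vartheta_j=dF|_{\cF_{j-1}}\text{ for some }F\in\cP^j\otimes V_j\bigr\}
\]
is non-zero. It is $\Gamma$-invariant, because $\rho_j(\gamma)^{-1}\gamma^*F$ is a primitive for $\gamma^*a$. Choose $k$ with $\mathfrak a\cap\cP_k\ne0$. This space is finite-dimensional, hence closed under locally uniform limits. By Lemma~\ref{lem:limit} and the maximum principle it contains the constant $1$. The corresponding $F$ is the required choice of $z_j$.

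Given $f\in\cP^j$, its coefficients of top degree in $z_j$ lie in $\cP^{j-1}$. Subtracting the top degree part and repeating gives $f\in\cP^{j-1}[z_j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Exponential coordinates on a nilpotent Lie group have polynomial growth for a left-invariant metric. So $(1)\Rightarrow(2)$ follows from \cite{HRSTW26}, and $(2)\Rightarrow(3)$ is clear.

Assume (3). Apply Lemma~\ref{lem:slice} for $j=s,s-1,\dots,1$. We obtain a biholomorphism $\tX\cong\C^n$ of polynomial growth, under which $\cP$ is the polynomial ring. Lebesgue measure is $\Gamma$-invariant, hence comparable to the Riemannian volume. A metric ball of large radius $R$ lies in a Euclidean ball of radius $CR^k$. Therefore $\tX$, and with it $\Gamma$, has polynomial volume growth. By Gromov's theorem \cite{Gro81}, $\Gamma$ is virtually nilpotent.

Fix $k$ such that $\cP_k$ contains the coordinates. Evaluation is then an equivariant closed algebraic embedding $\tX\cong\C^n\hookrightarrow\cP_k^*$, and $\Gamma$ acts faithfully on $\cP_k$. Choose a nilpotent normal subgroup $\Gamma_0\subset\Gamma$ of finite index whose Zariski closure in $\mathrm{GL}(\cP_k)$ is connected. This closure is a direct product $T\times U$ of a torus and a unipotent group. Each weight space of $T$ contains a non-zero $U$-fixed function $f$, and $\gamma^*f=\chi(\gamma)f$ for a character $\chi$ of $\Gamma_0$. Polynomial growth along the powers of $\gamma^{\pm1}$ forces $|\chi|=1$. So $f$ is bounded, hence constant, and the weight is trivial. Thus $T$ is trivial and $\Gamma_0$ is unipotent.

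Let $G$ be the real Zariski closure of $\Gamma_0$ in $\mathrm{GL}(\cP_k^*)$. It is a simply connected nilpotent Lie group. It preserves the subvariety $\tX$ and acts on it by biholomorphisms. Since $\Gamma_0$ acts properly discontinuously, it is discrete in $G$. Being Zariski dense, it is a cocompact lattice \cite[Chapter~II]{Rag72}. The closed aspherical manifolds $\Gamma_0\backslash G$ and $\Gamma_0\backslash\tX$ have the same fundamental group, so $\dim G=2n$.

The action of $G$ is proper, because that of its cocompact subgroup $\Gamma_0$ is. The stabilisers are compact, hence trivial. All orbits are therefore open, and $G$ acts simply transitively. An orbit map identifies $\tX$ with $(G,J)$ for a left-invariant $J$. Finally, $\Gamma$ normalises $G$, so each of its elements acts as the composition of a left translation and an automorphism of $(G,J)$. This proves (1).
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}

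We first check that the conditions are necessary. On the universal cover of a complex torus, $\varphi=\exp\sqrt{1+|z|^2}$ satisfies \eqref{eq:stein} with $r=e^{|x|}$. For a complex nilmanifold, let $Q=\exp\fg^{0,1}\subset G_\C$. The theorem of \cite{HRSTW26} says that the natural map
\begin{equation}\label{eq:snow}
\Phi\colon(G,J)\to G_\C/Q\cong\C^n
\end{equation}
is a polynomial biholomorphism. Its complexification $G_\C\to G_\C/Q\times G_\C/\overline Q$ is an injective polynomial self-map of $\C^{2n}$, and so has a polynomial inverse \cite[Theorem~2.1]{BCW82}. Hence $\Phi^{-1}$ is polynomial as well. A left-invariant metric and its inverse have polynomial coefficients in exponential coordinates. It follows that $\varphi=1+|\Phi|^2$ satisfies \eqref{eq:stein} with $r=1+|x|$.

For the converse, let $\Omega$ be a holomorphic volume form on $X$. The group $\Gamma$ is a lattice in a simply connected nilpotent Lie group $G$ of dimension $2n$, with Lie algebra $\fg$. We assume \eqref{eq:stein}, either with $r=1+|x|$, or with $r=e^{|x|}$ and $\Gamma$ abelian.

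\subsection*{Polynomial forms}
Let $I\subset\C[\Gamma]$ be the augmentation ideal. For a $\Gamma$-module $M$, let $M[I^m]$ be the submodule killed by $I^m$, and let $M_{\un}=\bigcup_mM[I^m]$. We use two standard facts.

First, finite-dimensional unipotent representations of $\Gamma$ extend uniquely to algebraic representations of $G_\C$ \cite[Chapter~II]{Rag72}. In particular, the functions on $\Gamma$ killed by a power of $I$ are the restrictions of the elements of the ring $\mathcal R$ of polynomial functions on $G_\C$.

Second, if $M=M_{\un}$, then $H^*(\Gamma,M)$ agrees with the rational cohomology of $G_\C$ and with $H^*(\fg_\C,M)$; see \cite[Theorem~1.3 and Section~4]{Kas17}. For an algebraic subgroup $Q\subset G_\C$ with Lie algebra $\fq$, the quotient $G_\C/Q$ is affine. Shapiro's lemma \cite[I.4.6 and I.5.13]{Jan03} then gives
\begin{equation}\label{eq:shapiro}
H^*(\Gamma,\C[G_\C/Q])\cong H^*(\fq).
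\end{equation}
Here the inclusion of the constants induces the restriction map $H^*(\fg_\C)\to H^*(\fq)$. Taking $Q=\{e\}$ shows that $\mathcal R$ is acyclic.

Let $\cA^q$ be the space of smooth $(0,q)$-forms on $\tX$. The functions on the fibres of $\tX\to X$ which are killed by $I^m$ form a flat bundle $E_m$ of finite rank on $X$, and $\cA^\bullet[I^m]$ is its Dolbeault complex. Choose a smooth equivariant map $h\colon\tX\to G$. By the first fact, applied to each fibre, the map $P\otimes\alpha\mapsto(P\circ h)\alpha$ is an isomorphism
\[
\mathcal R\otimes A^{0,q}(X)\cong\cA^q_{\un}.
\]
So the modules $\cA^q_{\un}$ are acyclic, and their elements have polynomial growth.

\begin{prop}\label{prop:vanishing}
The complex $(\cA_{\un}^\bullet,\db)$ is exact in positive degrees.
\end{prop}

The proof uses an averaging procedure on $\Gamma$.

\begin{lem}\label{lem:average}
Let $d\ge1$. There are a constant $b$ and elements $\mu_R\in\C[\Gamma]$, defined for large $R$, with the following properties. We have $\mu_R-1\in I^d$, the support of $\mu_R$ consists of elements of word length $O(R^b)$, and $\|a\mu_R\|_{\ell^1}=O(R^{-m})$ for every $m\ge1$ and every fixed $a\in I^m$.
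\end{lem}

\begin{proof}
Malcev coordinates identify $G$ with $\R^{2n}$ and $\Gamma$ with $\Z^{2n}$. In these coordinates right-invariant vector fields have the form $\xi=\sum p_i(x_1,\dots,x_{i-1})\partial_i$, with polynomials $p_i$ of bounded degree. Choose positive integer weights $w_1,\dots,w_{2n}$ successively, so that $p_i$ always has weighted degree at most $w_i-1$. Put $y_i=R^{-w_i}x_i$ and $w=\sum w_i$. In the coordinates $y$, the coefficients of the polynomial vector field $R\xi$ stay bounded as $R\to\infty$.

Let $\Pi$ be the space of polynomials of degree at most $D$, where $D$ is so large that $\Pi\supset\mathcal R[I^d]$. This space is the same in the coordinates $x$ and $y$. Fix a non-zero smooth function $\psi\ge0$ of $y$ with compact support. The Hermitian forms
\[
\langle P,P'\rangle_R=R^{-w}\sum_{\gamma\in\Gamma}(P\overline{P'}\psi)(y(\gamma))
\]
on $\Pi$ are Riemann sums converging to a positive definite form. So for large $R$ there is a bounded family $P_R\in\Pi$ with $\langle P,P_R\rangle_R=P(0)$ for all $P\in\Pi$. Put
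\[
\mu_R=R^{-w}\sum_{\gamma\in\Gamma}(\overline{P_R}\psi)(y(\gamma))\,\gamma .
\]
Then $\mu_R-1$ pairs to zero with $\mathcal R[I^d]$, which is the dual of $\C[\Gamma]/I^d$. Hence $\mu_R-1\in I^d$. The statement on the support holds with $b=\max w_i$.

It suffices to prove the last claim for $a=(\gamma_1-1)\cdots(\gamma_m-1)$. As operators on functions on $G$ we have $\exp\xi-1=\int_0^1\exp(t\xi)\,\xi\,dt$. So $a$ is an average of operators $g\,\xi_1\cdots\xi_m$, where $g\in G$ and $\xi_i\in\fg$ range over compact sets. The coefficients of $a\mu_R$ are therefore $O(R^{-w-m})$, and only $O(R^w)$ of them are non-zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
Let $\alpha\in\cA^q[I^d]$ be $\db$-closed, with $q\ge1$. The manifold $\tX$ is Stein, with K\"ahler metric $\omega=i\partial\db\varphi$. By the H\"ormander--Demailly theorem \cite{Dem82}, for each $t>0$ and each $\db$-closed $(n,q)$-form $g$ there is a solution of $\db v=g$ with
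\[
\int|v|_\omega^2e^{-t\varphi}\,\omega^n\le\frac1{qt}\int|g|_\omega^2e^{-t\varphi}\,\omega^n ,
\]
provided the right-hand side is finite. Take $g=\alpha\wedge\Omega$ and $t=T^{-k}$ with $T\ge1$. Then $t\varphi$ is uniformly bounded on $\{r\le T\}$. The volume of $\{r\le s\}$ is bounded by a power of $s$, so by \eqref{eq:stein} the right-hand side is bounded by a constant times a power of $T$. Dividing by $\Omega$, we obtain forms $u_T$ with
\begin{equation}\label{eq:hormander}
\db u_T=\alpha,\qquad\|u_T\|_{L^2(\{r\le T\},\beta)}\le CT^A,
\end{equation}
where $A$ and $C$ do not depend on $T$.

Let $\cD^p$ be the space of compactly supported smooth $(n,p)$-forms on $\tX$. Then $\cD^\bullet/I^m\cD^\bullet$ is the Dolbeault complex of $K_X\otimes E_m^*$, as one checks with a partition of unity on $X$. Serre duality is induced by integration over $\tX$. Suppose that $\alpha$ is not exact in $\cA^\bullet_{\un}$. Then it pairs non-trivially with $H^{n-q}(\cD^\bullet/I^m\cD^\bullet)$ for every $m\ge d$.

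\smallskip
\emph{The polynomial case.} Take $m\ge d$ with $m>(b+1)A$. There is $\eta\in\cD^{n-q}$ with
\[
\int\alpha\wedge\eta\ne0,\qquad\db\eta=\sum_ia_i\zeta_i,
\]
where the sum is finite, $a_i\in I^m$ and $\zeta_i\in\cD^{n-q+1}$. Put $T=R^{b+1}$. Since $\mu_R-1\in I^d$, we have $\db(\mu_Ru_T)=\mu_R\alpha=\alpha$. Let $a\mapsto a^*$ be the linear anti-automorphism of $\C[\Gamma]$ induced by inversion; it preserves $I^m$. Then
\[
\int\alpha\wedge\eta=\pm\sum_i\int(a_i^*\mu_Ru_T)\wedge\zeta_i .
\]
For large $R$ the right-hand side involves only the values of $u_T$ on $\{r\le T\}$. By Lemma~\ref{lem:average} and \eqref{eq:hormander} it is $O(R^{-m+(b+1)A})$. Letting $R\to\infty$ gives a contradiction.

\smallskip
\emph{The exponential case.} Now $\Gamma=\Z^{2n}$. The character variety $S=\operatorname{Hom}(\Gamma,\C^*)$ is Stein, and $I$ is the ideal of the trivial character. Let $\mathcal L$ be the tautological line bundle on $X\times S$. Let $\cD_\infty^p$ consist of the $(n,p)$-forms on $\tX$ which decay faster than any exponential, together with all their derivatives. Laurent expansion on $S$ identifies $\cD_\infty^\bullet$ with the Dolbeault complex of $K_X\otimes\mathcal L$ along $X$, with holomorphic dependence on $S$. As $S$ is Stein, this complex computes $H^*(X\times S,K_X\otimes\mathcal L)$.

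By Grauert's direct image and comparison theorems \cite[Chapter~III]{BS76}, the $p$-th direct image of $K_X\otimes\mathcal L$ on $S$ is coherent, and its completed stalk at the trivial character is $\varprojlim_mH^p(\cD^\bullet/I^m\cD^\bullet)$. By Cartan's Theorem~B, the image of $H^p(\cD_\infty^\bullet)$ in this limit is dense. The terms of the limit are finite-dimensional, so $\alpha$ defines a non-zero continuous functional on it for $p=n-q$. Hence there is a $\db$-closed $\eta\in\cD_\infty^{n-q}$ with $\int\alpha\wedge\eta\ne0$.

Let $\chi_R$ be cut-off functions with uniformly bounded gradient, equal to $1$ for $|x|\le R-1$ and to $0$ for $|x|\ge R$. With $T=e^R$ we get
\[
\int\alpha\wedge\chi_R\eta=\pm\int u_T\wedge\db\chi_R\wedge\eta .
\]
By \eqref{eq:hormander} and the decay of $\eta$, the right-hand side tends to zero as $R\to\infty$. This is again a contradiction.
\end{proof}

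\subsection*{Construction of the invariant complex structure}
Let $B=\cO(\tX)_{\un}$. By Proposition~\ref{prop:vanishing}, the complex $\cA^\bullet_{\un}$ is an acyclic resolution of $B$. Its invariants form the Dolbeault complex of $X$. So the natural map
\begin{equation}\label{eq:comparison}
H^*(\Gamma,B)\to H^*(X,\cO_X)
\end{equation}
is an isomorphism.

Restriction to one $\Gamma$-orbit is an equivariant algebra homomorphism $B\to\mathcal R$. It is injective, since a non-zero kernel would contain a non-zero invariant function, and invariant functions are constant. Thus $B$ is a subalgebra of $\mathcal R$ which is invariant under left translations. Orbits of unipotent groups in affine varieties are closed \cite[Theorem~2]{Ros61}. Hence every finitely generated invariant subalgebra of $B$ is the coordinate ring of a homogeneous space of $G_\C$. These subalgebras exhaust $B$, and a descending chain of algebraic subgroups stabilises. Therefore $B=\C[G_\C/Q]$ for an algebraic subgroup $Q$, and evaluation gives an equivariant holomorphic map
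\[
F\colon\tX\to G_\C/Q .
\]

By \eqref{eq:shapiro} and \eqref{eq:comparison} we have $H^*(\fq)\cong H^*(X,\cO_X)$. The top non-zero degree is $\dim\fq$ on the left, because $\fq$ is nilpotent. It is $n$ on the right, because $K_X$ is trivial. So $\dim\fq=n$. Let $\Omega_\fq$ generate $\Lambda^n(\fg_\C/\fq)^*$. It is a closed form, since $\fq$ is a subalgebra acting nilpotently on $\fg_\C/\fq$.

Identify $H^*(X,\C)=H^*(\Gamma,\C)$ with $H^*(\fg_\C)$; this respects products and complex conjugation. The natural map $H^n(X,\C)\to H^n(X,\cO_X)$ becomes the restriction map $H^n(\fg_\C)\to H^n(\fq)$. By Serre duality, the kernel of the first map is the annihilator of $[\Omega]$ under the cup product. The kernel of the second is the annihilator of $[\Omega_\fq]$. By Poincar\'e duality, $[\Omega]$ and $[\Omega_\fq]$ are proportional. As $\int_X\Omega\wedge\overline\Omega\ne0$, we conclude that $\Omega_\fq\wedge\overline{\Omega_\fq}\ne0$, that is,
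\[
\fg_\C=\fq\oplus\overline\fq .
\]

So $\fq=\fg^{0,1}$ for a left-invariant complex structure $J$ on $G$. By \eqref{eq:snow}, the map $F$ descends to a holomorphic map $X\to\Gamma\backslash(G,J)$. It is an isomorphism on fundamental groups, hence a homotopy equivalence. The pull-back of $\Omega_\fq$ is a holomorphic $n$-form with non-zero cohomology class, so it is a non-zero constant multiple of $\Omega$. The map is therefore a covering, and thus a biholomorphism. If $\Gamma$ is abelian, the target is a complex torus. This proves Theorem~\ref{thm:C}.\qed

\section{Concluding Remarks}

A submanifold of a complex torus with trivial canonical bundle is itself a torus \cite{Uen75}. Theorem~\ref{thm:A} gives the corresponding statement for nilmanifolds.

\begin{cor}
Let $X$ be a compact connected complex manifold with torsion canonical bundle. If a holomorphic map from $X$ to a complex nilmanifold is an immersion at some point, then $X$ is a complex infra-nilmanifold.
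\end{cor}

\begin{proof}
The lifted map between universal covers is Lipschitz. So the components of \eqref{eq:snow} pull back to functions of polynomial growth, and $n$ of them are independent.
\end{proof}

\begin{rem}
If the functions in Theorem~\ref{thm:A}(3) have at most linear growth, then $X$ is finitely covered by a torus. Indeed, the proof shows that they are polynomials on $G$. For $\xi\in[\fg,\fg]$ we have $d(g,g\exp t\xi)=O(|t|^{1/2})$ as $|t|\to\infty$, so the functions are constant along the curves $g\exp t\xi$. Their independence forces $[\fg,\fg]=0$.
\end{rem}

\begin{exam}
The following manifolds show the role of the hypotheses in Theorems~\ref{thm:A} and~\ref{thm:B}.
\begin{enumerate}
\item The universal cover of a curve of genus at least two has a bounded coordinate. So the condition on the canonical degree cannot be dropped.
\item A compact quotient of $\mathrm{SL}_2(\C)$ has trivial canonical bundle, and the matrix entries have exponential growth. Its universal cover is not contractible, and its fundamental group is not virtually polycyclic.
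\item Nakamura's quotients of $\C\ltimes\C^2$ \cite{Nak75} have trivial canonical bundle and are uniformised by $\C^3$ with coordinates of exponential growth. Their fundamental groups are not virtually nilpotent.
\item The Blanchard--Sommese threefolds \cite{Som75} are quotients by $\Z^4$ of the total space of $L\oplus L$, where $L$ is a globally generated ample line bundle on an elliptic curve. They are diffeomorphic to a real torus, are covered by $\C^3$, and have negative canonical degree. So a growth condition is needed even when the fundamental group is abelian.
\end{enumerate}
\end{exam}

\end{document}
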